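\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\idty}{\mathbf{1}}

\begin{document}

\title[Short Proofs for Localized Excitations]{Short Proofs of Localization for Excited States\\ of Disordered Oscillator Systems}
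\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Abdul-Rahman, Sims and Stolz on localized excitations in disordered oscillator systems: zero-velocity Lieb-Robinson bounds, quasi-locality of the dynamics, and exponential clustering in eigenstates. All three are derived from one time-independent overlap of normal mode amplitudes. Clustering follows from the Cauchy-Schwarz inequality in each mode, and the resulting decay rate no longer depends on the occupation numbers. Non-degeneracy of the many-body spectrum follows from a brief argument with symmetric polynomials.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

A lattice of coupled quantum oscillators with random spring constants is a free boson system whose normal modes are the eigenvectors of an Anderson model. This makes it a good place to ask which features of many-body localization can be deduced from one-particle localization. Two things stand in the way of an immediate answer. The frequencies have no positive lower bound uniform in the volume, and the excited states are not quasi-free.

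Nachtergaele, Sims and Stolz \cite{NSS1} dealt with the first issue by introducing singular eigenfunction correlators. They obtained zero-velocity Lieb-Robinson bounds and decay of correlations in ground and thermal states. For fully localized systems, position and momentum correlations in excited states were estimated in \cite{ARSS17}. We refer to \cite{NSS2,ARSS24} for the related subject of entanglement bounds.

Our concern is the paper \cite{ARSS} of Abdul-Rahman, Sims and Stolz, where the Anderson model is assumed to be localized only below some energy $\lambda_0$. On the subspace in which no other modes are excited, they prove a Lieb-Robinson bound, a quasi-locality estimate, and exponential decay of dynamic correlations of Weyl operators. These are Theorems 4.1, 5.1 and 6.1 of \cite{ARSS}, in the numbering of the arXiv version. We know of no other proofs of the last two. Here we reprove all three under the same hypothesis, using no result of \cite{ARSS}.

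The largest saving is in the correlation bound. In \cite{ARSS} it is obtained by summing over intermediate eigenstates, computing matrix elements of Weyl operators as Laguerre polynomials, estimating the resulting series, and splitting the probability space. For occupation numbers up to $\kappa$ this gives the decay rate $\mu/(\kappa+1)$, where $\mu$ is the one-particle rate. We replace all of these steps by an elementary inequality for covariances in product states, Lemma~\ref{lem:cov}. It gives the full rate $\mu$ with a prefactor linear in $\kappa$.

A second saving concerns the simplicity of the many-body spectrum, which is needed to make statements about all eigenvectors. The proof in \cite{ARSS} combines contour integrals, the inverse function theorem and an induction based on analytic perturbation theory. We only have to check that a certain polynomial is not zero. Finally, a single averaged estimate, Lemma~\ref{lem:overlap}, serves for all three theorems.

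Several ingredients are borrowed. The formulas for the dynamics and the approach to the commutator bounds come from \cite{NSS1}. The restriction formula for Weyl operators is \cite[Lemma~3.1]{ARSS}, and Lemma~\ref{lem:overlap} is a weighted form of \cite[Lemma~6.2]{ARSS}, which is used there for correlations only. Our quasi-locality proof keeps the local approximant, the use of fractional powers and the boundary summation of \cite{ARSS}.

Section~\ref{sec:model} describes the model and its normal modes, and Section~\ref{sec:prelim} collects the facts on Weyl operators and the averaged estimate. The three theorems are stated and proved in Sections~\ref{sec:LR}, \ref{sec:QL} and \ref{sec:cor}. Appendix~\ref{sec:simple} treats non-degeneracy.

\section{Disordered oscillator systems}\label{sec:model}

\subsection{The model and the localization hypothesis}

Let $\Lambda\subset\Z^\nu$, $\nu\ge1$, be a finite rectangular box with $N$ sites and $\ell^1$-distance $|\cdot|$. On $\mathcal H=L^2(\R^\Lambda)$, with position and momentum operators $q_x$ and $p_x$, consider
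\begin{equation}
H=\sum_{x\in\Lambda}p_x^2+q^Thq,\qquad h=h_0+k .
\end{equation}
Here $(h_0f)(x)=\sum_{y\in\Lambda,\,|x-y|=1}(f(x)-f(y))$, and $k$ is multiplication by i.i.d.\ random variables $k_x$ with a bounded density supported in $[0,k_{\max}]$. Almost surely $h$ is positive definite. We write $\tau_t(A)=e^{itH}Ae^{-itH}$, and inner products are linear in the second argument.

The standing hypothesis, as in \cite{ARSS}, is that there are $\lambda_0>0$, $C<\infty$ and $\mu>0$, independent of $\Lambda$, such that with $\X=\chi_{[0,\lambda_0]}(h)$,
\begin{equation}\label{loc}
\E\Big(\sup_{|u|\le1}\big|\langle\delta_x,h^{-1/2}u(h)\X\delta_y\rangle\big|\Big)\le Ce^{-\mu|x-y|},\qquad x,y\in\Lambda .
\end{equation}
The supremum is over Borel functions $u$. This one-particle bound is established for suitable $\lambda_0$ in \cite[Appendix~A]{NSS1}. The fully localized case corresponds to $\lambda_0=4\nu+k_{\max}$. For $f,g:\Lambda\to\C$ we abbreviate
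\begin{equation}
\omega=\lambda_0^{1/2},\qquad K=C(1+\omega)^2,\qquad \Sigma(f,g)=\sum_{x,y\in\Lambda}|f(x)|\,|g(y)|\,e^{-\mu|x-y|}.
\end{equation}

\subsection{Normal modes and localized excitations}

Choose a real orthonormal basis $\varphi_1,\dots,\varphi_N$ with $h\varphi_j=\gamma_j^2\varphi_j$ and $\gamma_j>0$, and put
\begin{equation}\label{modes}
Q_j=\gamma_j^{1/2}\sum_x\varphi_j(x)q_x,\qquad P_j=\gamma_j^{-1/2}\sum_x\varphi_j(x)p_x .
\end{equation}
The linear change of variables $q\mapsto Q$ identifies $\mathcal H$ unitarily with $\bigotimes_{j=1}^NL^2(\R)$, so that $Q_j$ and $P_j$ are position and momentum in the $j$-th factor. All tensor products below refer to this factorization. We have $H=\sum_j\gamma_j(P_j^2+Q_j^2)$. If $|m\rangle$ denotes the $m$-th Hermite function, then
\begin{equation}
\psi_\alpha=\bigotimes_j|\alpha_j\rangle,\qquad E_\alpha=\sum_j\gamma_j(2\alpha_j+1),\qquad\alpha\in\N_0^N,
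\end{equation}
are an orthonormal eigenbasis of $H$ and its eigenvalues. Identities between unbounded operators are understood on the linear span of the $\psi_\alpha$.

Let $S=\{j:\gamma_j\le\omega\}$ and $\I=\{\alpha:\supp\alpha\subset S\}$. The \emph{regime of localized excitations} is the range of
\begin{equation}\label{PI}
P_\I=\sum_{\alpha\in\I}|\psi_\alpha\rangle\langle\psi_\alpha|=\bigotimes_{j\in S}\idty\otimes\bigotimes_{j\notin S}|0\rangle\langle0| .
\end{equation}
We set $A_\I=P_\I AP_\I$ and note that $\tau_t(A_\I)=\tau_t(A)_\I$.

For $\kappa\in\N_0$, let $\D^{(\kappa)}$ be the set of normalized eigenvectors of $H$ in the span of the $\psi_\alpha$ with $\|\alpha\|_\infty\le\kappa$. By Lemma~\ref{lem:simple}, $h$ and $H$ almost surely have simple spectrum, and we work on this event throughout. Each element of $\D^{(\kappa)}$ is then a phase times some $\psi_\alpha$ with $\|\alpha\|_\infty\le\kappa$. If $\alpha\notin\I$, then $P_\I\psi_\alpha=0$ and the quantities in Sections~\ref{sec:QL} and \ref{sec:cor} vanish. In those sections it is therefore enough to consider
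\begin{equation}\label{states}
\psi=\psi_\alpha,\qquad\alpha\in\I,\quad\|\alpha\|_\infty\le\kappa .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weyl operators in normal modes}

For one oscillator, with $a=(Q+iP)/\sqrt2$ and $z\in\C$, let
\[
\phi(z)=(\RE z)\,Q+(\IM z)\,P=\tfrac1{\sqrt2}(\bar za+za^*),\qquad w(z)=e^{i\phi(z)} .
\]
From $a|m\rangle=\sqrt m\,|m-1\rangle$, $a^*|m\rangle=\sqrt{m+1}\,|m+1\rangle$ and the Gaussian form of $|0\rangle$,
\begin{equation}\label{onemode}
\langle m|\phi(z)|m\rangle=0,\qquad\big\|\phi(z)|m\rangle\big\|^2=(m+\tfrac12)|z|^2,\qquad\langle0|w(z)|0\rangle=e^{-|z|^2/4}.
\end{equation}
We will also use that, for self-adjoint $A$ and $\psi$ in its domain, the spectral theorem gives
\begin{equation}\label{lip}
\|(e^{iA}-\idty)\psi\|\le\|A\psi\| .
\end{equation}

For $f:\Lambda\to\C$ let $q(f)=\sum_x\RE f(x)\,q_x$ and $p(f)=\sum_x\IM f(x)\,p_x$. The field and Weyl operators are $\Phi(f)=q(f)+p(f)$ and $\W(f)=e^{i\Phi(f)}$. They obey the canonical relations
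\begin{equation}\label{ccr}
[\Phi(f),\Phi(g)]=i\IM\langle f,g\rangle,\qquad\W(f)\W(g)=e^{-\frac i2\IM\langle f,g\rangle}\W(f+g).
\end{equation}
Inverting \eqref{modes}, and writing $\phi_j$ for $\phi$ acting in the $j$-th factor, we find
\begin{equation}\label{factor}
\Phi(f)=\sum_j\phi_j\big((Vf)_j\big),\qquad\W(f)=\bigotimes_jw\big((Vf)_j\big),
\end{equation}
where
\begin{equation}\label{V}
(Vf)_j=\gamma_j^{-1/2}\langle\varphi_j,\RE f\rangle+i\gamma_j^{1/2}\langle\varphi_j,\IM f\rangle .
\end{equation}
The map $V$ is a real-linear bijection with $\IM\langle Vf,Vg\rangle=\IM\langle f,g\rangle$ and $V\X=\idty_SV$. In the $j$-th mode $\tau_t(a^*)=e^{2it\gamma_j}a^*$, so
\begin{equation}\label{dyn}
\tau_t(\Phi(f))=\Phi(f_t),\qquad\tau_t(\W(f))=\W(f_t),\qquad\text{where }(Vf_t)_j=e^{2it\gamma_j}(Vf)_j .
\end{equation}

\begin{lem}[Restrictions]\label{lem:restrict}
The operators $\W(\X f)$ and $\Phi(\X f)$ commute with $P_\I$, and
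\[
\W(f)_\I=C_f\,\W(\X f)P_\I,\qquad\Phi(f)_\I=\Phi(\X f)P_\I,
\]
where $C_f=\exp\big(-\frac14\sum_{j\notin S}|(Vf)_j|^2\big)\in(0,1]$. Moreover, $C_{f_t}=C_f$.
\end{lem}

\begin{proof}
By \eqref{factor}, $\W(\X f)$ and $\Phi(\X f)$ act only on the modes in $S$, on which $P_\I$ is the identity. In each other mode, compression by \eqref{PI} replaces $w(z)$ and $\phi(z)$ by their vacuum expectations $e^{-|z|^2/4}$ and $0$. The last claim follows from \eqref{dyn}.
\end{proof}

\subsection{Localization of the mode overlap}

Our bounds will be expressed through
\begin{equation}
\Gamma(f,g)=\sum_{j\in S}|(Vf)_j|\,|(Vg)_j| .
\end{equation}
The dynamics only changes the phases of the $(Vf)_j$, so for all $t$,
\begin{equation}\label{sympl}
|\IM\langle\X f_t,g\rangle|=|\IM\langle\idty_SVf_t,Vg\rangle|\le\Gamma(f_t,g)=\Gamma(f,g).
\end{equation}
Also, for $\psi$ as in \eqref{states}, the first two identities in \eqref{onemode} give
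\begin{equation}\label{variance}
\|\Phi(\X g)\psi\|^2=\sum_{j\in S}(\alpha_j+\tfrac12)|(Vg)_j|^2\le(\kappa+\tfrac12)\,\Gamma(g,g).
\end{equation}
The next lemma is the only place where \eqref{loc} enters. Put $|z|_*=|\RE z|+\omega|\IM z|$, so that $|z|_*\le(1+\omega)|z|$.

\begin{lem}[Decay of the Mode Overlap]\label{lem:overlap}
For all $f,g:\Lambda\to\C$,
\[
\E\,\Gamma(f,g)\le C\sum_{x,y\in\Lambda}|f(x)|_*\,|g(y)|_*\,e^{-\mu|x-y|}\le K\,\Sigma(f,g).
\]
\end{lem}

\begin{proof}
For $j\in S$ we have $\gamma_j\le\omega$, so \eqref{V} yields $|(Vf)_j|\le\gamma_j^{-1/2}\sum_x|\varphi_j(x)|\,|f(x)|_*$. Hence
\[
\Gamma(f,g)\le\sum_{x,y}|f(x)|_*\,|g(y)|_*\sum_{j\in S}\gamma_j^{-1}|\varphi_j(x)\varphi_j(y)| .
\]
The eigenvalues of $h$ are distinct, so we may choose $u$ with $u(\gamma_j^2)=\sgn(\varphi_j(x)\varphi_j(y))$ and $|u|\le1$. The inner sum then equals $\langle\delta_x,h^{-1/2}u(h)\X\delta_y\rangle$, and \eqref{loc} applies.
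\end{proof}

\section{Lieb-Robinson bounds}\label{sec:LR}

The first result is \cite[Theorem~4.1]{ARSS}, with the same constants. Write $A_1(f)=q(f)$ and $A_2(f)=p(f)$.

\begin{thm}[Zero-Velocity Lieb-Robinson Bounds]\label{thm:LR}
For all $f,g:\Lambda\to\C$ and $r,s\in\{1,2\}$,
\begin{align}
\E\Big(\sup_{t\in\R}\big\|[\tau_t(\W(f)_\I),\W(g)_\I]\big\|\Big)&\le C(1+\lambda_0^{1/2})^2\,\Sigma(f,g),\label{LR1}\\
\E\Big(\sup_{t\in\R}\big\|[\tau_t(A_r(f)_\I),A_s(g)_\I]\big\|\Big)&\le C\lambda_0^{(r+s-2)/2}\,\Sigma(f,g).\label{LR2}
\end{align}
\end{thm}

\begin{proof}
Let $\theta=\IM\langle\X f_t,\X g\rangle=\IM\langle\X f_t,g\rangle$. By Lemma~\ref{lem:restrict}, \eqref{ccr} and \eqref{dyn},
\begin{align*}
[\tau_t(\W(f)_\I),\W(g)_\I]&=-2i\sin(\theta/2)\,C_fC_g\,\W(\X f_t+\X g)P_\I,\\
[\tau_t(\Phi(f)_\I),\Phi(g)_\I]&=i\theta P_\I .
\end{align*}
Both have norm at most $|\theta|\le\Gamma(f,g)$, by \eqref{sympl}. Lemma~\ref{lem:overlap} now gives \eqref{LR1}. It also gives \eqref{LR2}, because $q(f)=\Phi(\RE f)$ and $p(f)=\Phi(i\IM f)$, while $|\RE z|_*\le|z|$ and $|i\IM z|_*\le\omega|z|$.
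\end{proof}

\section{Quasi-locality of the restricted dynamics}\label{sec:QL}

For $X\subset\Lambda$ and $n\ge0$, let $X(n)=\{x\in\Lambda:\dist(x,X)\le n\}$. Let $\partial X$ be the set of sites of $X$ having a neighbor in $\Lambda\setminus X$. The approximation to $\tau_t(\W(f))$ proposed in \cite{ARSS} is
\begin{equation}
\widehat W=\frac{C_f}{C_v}\,\W(v),\qquad v=\idty_{X(n)}\X f_t .
\end{equation}
This operator is supported in $X(n)$. Set $\sigma=\sum_{z\in\Z^\nu}e^{-\mu|z|/6}$.

\begin{thm}[Quasi-Locality]\label{thm:QL}
If $\supp f\subset X\subset\Lambda$, then for all $\kappa\in\N_0$ and $n\ge0$,
\begin{multline}\label{QL}
\E\Big(\sup_{\psi\in\D^{(\kappa)}}\sup_{t\in\R}\big\|\big(\tau_t(\W(f))-\widehat W\big)_\I\psi\big\|\Big)\\
\le2^{4/3}C\sigma^2(1+\kappa)^{1/3}(1+\lambda_0^{1/2})^{4/3}\,|\partial X|\,\|f\|_\infty^{2/3}\,e^{-\mu n/2}.
\end{multline}
\end{thm}

This implies \cite[Theorem~5.1]{ARSS}, which is the same bound with the larger factors $\sigma^4$ and $e^{-\mu n/3}$.

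\begin{proof}
Take $\psi$ as in \eqref{states} and denote the norm in \eqref{QL} by $\Delta$. Let $r=\X f_t-v$ be the part of $\X f_t$ outside $X(n)$. Then $\X f_t=\X v+\X r$, and $\IM\langle\X v,\X r\rangle=0$ because $\langle\X v,\X f_t\rangle=\langle v,\X f_t\rangle=\|v\|^2$ is real. By Lemma~\ref{lem:restrict} and \eqref{ccr},
\[
\big(\tau_t(\W(f))-\widehat W\big)_\I\psi=C_f\big(\W(\X f_t)-\W(\X v)\big)\psi=C_f\,\W(\X v)\big(\W(\X r)-\idty\big)\psi .
\]
Thus $\Delta\le2$, and $\Delta\le\|\Phi(\X r)\psi\|$ by \eqref{lip}.

Expand $r=\sum_{b\in B}c_b\,b$ over $B=\{\delta_z,\,i\delta_z:z\in\Lambda\setminus X(n)\}$. The coefficients are the real numbers $c_b=\RE\langle\X f_t,b\rangle=\IM\langle\X f_t,ib\rangle$, so $|c_b|\le\Gamma(f,ib)$ by \eqref{sympl}. Since $\Phi$ is real-linear, \eqref{variance} gives
\[
\Delta\le(\kappa+\tfrac12)^{1/2}\sum_{b\in B}\Gamma(f,ib)\,\Gamma(b,b)^{1/2}.
\]
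Using $\Delta\le2^{1/3}\Delta^{2/3}$ and subadditivity of $s\mapsto s^{2/3}$, we obtain a bound independent of $t$ and $\psi$:
\begin{equation}\label{QLdet}
\Delta\le2^{1/3}(1+\kappa)^{1/3}\sum_{b\in B}\Gamma(f,ib)^{2/3}\,\Gamma(b,b)^{1/3}.
\end{equation}
For both $b=\delta_z$ and $b=i\delta_z$ we have $|b(z)|_*\,|ib(z)|_*=\omega$. H\"older's inequality and Lemma~\ref{lem:overlap} therefore show that
\begin{align*}
\E\big(\Gamma(f,ib)^{2/3}\Gamma(b,b)^{1/3}\big)&\le C\Big(\omega\sum_{x\in X}|f(x)|_*\,e^{-\mu|x-z|}\Big)^{2/3}\\
&\le C(1+\omega)^{4/3}\|f\|_\infty^{2/3}\sum_{x\in X}e^{-2\mu|x-z|/3}.
\end{align*}

It remains to sum over $z$. If $x\in X$ and $z\in\Lambda\setminus X(n)$, then $|x-z|>n$. The box $\Lambda$ contains a path of length $|x-z|$ from $x$ to $z$, and the last point $y$ of this path in $X$ belongs to $\partial X$. Hence
\[
\sum_{x\in X}\sum_{z\in\Lambda\setminus X(n)}e^{-2\mu|x-z|/3}\le e^{-\mu n/2}\sum_{y\in\partial X}\sum_{x,z\in\Z^\nu}e^{-\mu(|x-y|+|y-z|)/6}=\sigma^2|\partial X|\,e^{-\mu n/2}.
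\]
As $B$ has two elements for each $z$, averaging \eqref{QLdet} gives \eqref{QL}.
\end{proof}

\section{Exponential clustering in eigenstates}\label{sec:cor}

For a unit vector $\psi$, write $\Cov_\psi(A,B)=\langle\psi,AB\psi\rangle-\langle\psi,A\psi\rangle\langle\psi,B\psi\rangle$. The restricted dynamic correlation of two Weyl operators is
\begin{equation}
C^\I_\psi(f,g,t)=\Cov_\psi\big(\tau_t(\W(f)_\I),\W(g)_\I\big).
\end{equation}

\begin{thm}[Decay of Dynamic Correlations]\label{thm:cor}
For all $\kappa\in\N_0$ and $f,g:\Lambda\to\C$,
\begin{equation}\label{cor}
\E\Big(\sup_{\psi\in\D^{(\kappa)}}\sup_{t\in\R}|C^\I_\psi(f,g,t)|\Big)\le\min\big\{1,\ (\kappa+\tfrac12)K\,\Sigma(f,g)\big\}\le2\big(K\,\Sigma(f,g)\big)^{\frac1{\kappa+1}},
\end{equation}
where $K=C(1+\lambda_0^{1/2})^2$.
\end{thm}

The proof of \cite[Theorem~6.1]{ARSS} arrives at the last expression in \eqref{cor} with $8$ in place of $2$. The theorem there is stated with the bound $8K\,\Sigma(f,g)^{1/(\kappa+1)}$, which tacitly takes $K\ge1$. That normalization is harmless, since the constant $C$ in \eqref{loc} may be increased. The stated form follows from \eqref{cor} whenever $K\ge\frac14$, as then $K^{1/(\kappa+1)}\le\max\{1,K\}\le4K$.

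We use the following general fact. Its proof combines the Cauchy-Schwarz inequality with the estimate for a difference of products that is familiar from the central limit theorem.

\begin{lem}[Covariances in Product States]\label{lem:cov}
Let $\psi=\bigotimes_j\xi_j$ be a finite tensor product of unit vectors. Let $A=\bigotimes_jA_j$ and $B=\bigotimes_jB_j$ with unitary $A_j$ and $B_j$. Then $|\Cov_\psi(A,B)|\le1$ and
\[
|\Cov_\psi(A,B)|\le\sum_j\|(A_j^*-\idty)\xi_j\|\,\|(B_j-\idty)\xi_j\| .
\]
\end{lem}

\begin{proof}
For any unit vector $\xi$ and bounded operators $T,U$,
\[
|\Cov_\xi(T,U)|=\big|\big\langle T^*\xi,(\idty-|\xi\rangle\langle\xi|)U\xi\big\rangle\big|\le\|T^*\xi\|\,\|U\xi\| .
\]
This proves the first claim. Next, the numbers $s_j=\langle\xi_j,A_jB_j\xi_j\rangle$ and $s_j'=\langle\xi_j,A_j\xi_j\rangle\langle\xi_j,B_j\xi_j\rangle$ have modulus at most one. Exchanging one factor at a time,
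\[
|\Cov_\psi(A,B)|=\Big|\prod_js_j-\prod_js_j'\Big|\le\sum_j|s_j-s_j'| .
\]
Finally, $s_j-s_j'=\Cov_{\xi_j}(A_j,B_j)=\Cov_{\xi_j}(A_j-\idty,B_j-\idty)$, and the first display applies to each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
For $\psi$ as in \eqref{states}, Lemma~\ref{lem:restrict} gives
\[
C^\I_\psi(f,g,t)=C_fC_g\Cov_\psi\big(\W(\X f_t),\W(\X g)\big).
\]
The state and both operators are products over the modes. By \eqref{onemode} and \eqref{lip},
\[
\big\|(w(\pm z)-\idty)|\alpha_j\rangle\big\|\le(\kappa+\tfrac12)^{1/2}|z| .
\]
Lemma~\ref{lem:cov} thus shows that $|C^\I_\psi(f,g,t)|\le1$ and
\[
|C^\I_\psi(f,g,t)|\le(\kappa+\tfrac12)\sum_{j\in S}|(Vf_t)_j|\,|(Vg)_j|=(\kappa+\tfrac12)\,\Gamma(f,g).
\]
The right side depends on neither $t$ nor $\psi$, so Lemma~\ref{lem:overlap} gives the first inequality in \eqref{cor}. The second follows from $\min\{1,s\}\le s^{1/(\kappa+1)}$ and $\kappa+\frac12\le2^{\kappa+1}$.
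\end{proof}

\appendix

\section{Simplicity of the spectrum}\label{sec:simple}

The following argument is a variant of the usual discriminant proof that a generic member of a family of matrices has simple spectrum; see for instance \cite[Section~4.2.1]{Wells}. We multiply over signs as well as permutations in order to remove the square roots.

\begin{lem}\label{lem:simple}
For Lebesgue almost every $k\in(0,\infty)^\Lambda$, the frequencies $\gamma_1,\dots,\gamma_N$ are linearly independent over $\mathbb Q$. In particular, $h$ and $H$ almost surely have simple spectrum.
\end{lem}

\begin{proof}
Fix $m\in\Z^N\setminus\{0\}$. With $\pi$ running over the permutations of $\{1,\dots,N\}$, let
\[
F(s)=\prod_\pi\ \prod_{\varepsilon\in\{\pm1\}^N}\Big(\sum_{j=1}^N\varepsilon_jm_js_{\pi(j)}\Big).
\]
As a product of non-zero linear forms, $F$ is a non-zero homogeneous polynomial, of degree $d=2^NN!$. It is symmetric and even in each variable, hence a polynomial in the elementary symmetric functions of $s_1^2,\dots,s_N^2$. For a matrix with eigenvalues $s_j^2$, these functions are, up to sign, the coefficients of the characteristic polynomial. So there is a polynomial $R$ in the matrix entries such that $R(M)=F(s)$ whenever the $N\times N$ matrix $M$ has eigenvalues $s_1^2,\dots,s_N^2$.

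Choose $s\in\R^N$ with $F(s)\ne0$ and let $D=\diag(s_j^2)$, in any enumeration of $\Lambda$. By homogeneity of $F$,
\[
\lambda^{-d/2}R(h_0+\lambda D)=R(\lambda^{-1}h_0+D)\longrightarrow R(D)=F(s)\ne0\qquad(\lambda\to\infty).
\]
The polynomial $k\mapsto R(h_0+k)$ on $\R^\Lambda$ is therefore not identically zero, and its zero set is Lebesgue null. Outside that set $F(\gamma_1,\dots,\gamma_N)\ne0$, and in particular its factor $\sum_jm_j\gamma_j$ is non-zero. Taking the union of the null sets over the countably many $m$ proves the first claim.

The law of $k$ is absolutely continuous. So almost surely the $\gamma_j$ are distinct, and $E_\alpha-E_\beta=2\sum_j(\alpha_j-\beta_j)\gamma_j\ne0$ for all $\alpha\ne\beta$.
\end{proof}

\end{document}
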